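\documentclass[aps,prl,amssymb,amsmath,floatfix]{revtex4}
\usepackage{bm}

\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\grad}{{\bm\nabla}}
\newcommand{\bPhi}{{\bm\Phi}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\bPi}{{\bm\Pi}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\hx}{\hat{\bf x}}
\newcommand{\hy}{\hat{\bf y}}
\newcommand{\hz}{\hat{\bf z}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{Exact Mean-Field Ground States of a $p$-Wave Resonant Bose Gas:
Elliptical and Modulated Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the mean-field energy of a two-species Bose gas at a $p$-wave
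Feshbach resonance over {\it all} field configurations. Under an explicit
condition on the couplings, we prove that the ground state is a single plane
wave at every chemical potential and detuning. For ferromagnetic molecules the
resulting atomic-molecular superfluid is never circularly polarized. It
consists of an {\it elliptical} and a polar phase, separated by an additional
transition. The condition cannot be dropped: for a weakly miscible mixture with
a strong enough ferromagnetic interaction, there is a window of detunings in
which every plane wave is beaten by a spatially modulated state.
\end{abstract}

\maketitle

A Feshbach resonance (FR) in a nonzero partial wave gives a degenerate gas an
orbital degree of freedom that can be controlled by a magnetic field. For
fermions it leads to a family of $p$-wave paired superfluids~\cite{GRA,ChengYip}.
Bosons can use a $p$-wave channel if they are distinguishable. Such interspecies
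resonances are known in $^{85}$Rb-$^{87}$Rb~\cite{Papp,Dong} and in
$^{23}$Na-$^{87}$Rb, where a bulk sample of $p$-wave molecules was recently
produced~\cite{Jia}.

Radzihovsky and Choi~\cite{RC,CR} predicted that such a mixture passes from a
molecular superfluid (MSF) to an atomic one (ASF) through an atomic-molecular
superfluid (AMSF), in which the two species condense at opposite momenta
$\pm{\bf Q}$ (for related lattice models see Ref.~\cite{lattice}). In their
theory the AMSF is polar or ferromagnetic according to the sign of the
spin-dependent molecular interaction $g_2$. They compared collinear trial
states, found a single-${\bf Q}$ state of Fulde-Ferrell type~\cite{FF} to be the
best, and argued that collinear order is generic in the polar case. They left
open which momenta are actually occupied, particularly for $g_2>0$. Later work
has treated quantum droplets within the single-${\bf Q}$ form~\cite{LPL} and the
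effect of $p$-wave interactions on miscibility~\cite{Deng}. We know of no
minimization that leaves the form of the fields unrestricted. In this Letter we
carry one out.

The outcome depends on $g_2$, on the excess $\lambda_s$ of intraspecies over
interspecies repulsion, and on $w=m\alpha^2$, where $m$ is the atomic mass,
$\alpha$ is the FR coupling, and $\hbar=1$. We define
\begin{equation}
r=\begin{cases}0,& g_2\le w/2,\\ 1-w/2g_2,& g_2>w/2,\end{cases}
\qquad\qquad \lambda_*=w\min(4,16r).
\label{r}
\end{equation}
Our results, all exact within mean-field theory, are as follows.

(i) For $\lambda_s\ge\lambda_*$, at every chemical potential and detuning, the
energy is minimized by atomic and molecular condensates
\begin{equation}
\Psi_{1,2}=\sqrt{n/2}\,e^{\mp iQx},\qquad \bPhi=a\hx+ib\hy,\qquad Q=m\alpha a .
\label{pw}
\end{equation}
Here $a^2+b^2=n_m$ is the molecular density and $a^2-b^2=d_*$, with
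\begin{equation}
d_*=n_m\quad(g_2\le0),\qquad\qquad
d_*=\min(n_m,d_0),\quad d_0=\frac{wn}{4g_2}\quad(g_2>0).
\label{dstar}
\end{equation}
For $\lambda_s>\lambda_*$ every minimizer has this form, up to symmetries. This
covers every miscible mixture with $g_2\le w/2$, and every $g_2$ when the
resonance is narrow enough that $w\le\lambda_s/4$.

(ii) Consequently the sign of $g_2$ does not fix the character of the AMSF. For
$g_2>0$ the molecular condensate is circular ($a=b$) only in the absence of
atoms. It is elliptical for $0<wn<4g_2n_m$ and polar ($b=0$) for
$wn\ge4g_2n_m$.

(iii) For $0\le\lambda_s<rw$ there is a window of $n_m/n$, around the
elliptical-polar boundary, in which no single-${\bf Q}$ state is a ground state.
There the relative population of the two species is modulated throughout the
bulk.

These results have a common origin. The field $\bPhi$ acts on the atoms as a
spin-orbit coupling~\cite{CR,Zhai}, but one that can deform. Its major axis $a$
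drives a counterflow of the two species. Its minor axis $b$ couples to the
gradient of their population difference, and so is of no use to a plane wave.
The atoms therefore stretch the ellipse. If $g_2$ resists strongly, the gas can
instead profit from the minor axis by modulating the population difference, much
as a flexoelectric coupling modulates a liquid crystal~\cite{flexo}. The main
task is to prove that for $\lambda_s\ge\lambda_*$ no texture, of any amplitude
or geometry, can do so.

We use the two-channel model of Ref.~\cite{RC}, whose mean-field energy density
is
\begin{align}
\cH&=\sum_{\sigma=1,2}\frac{|\grad\Psi_\sigma|^2}{2m}+\frac{|\grad\bPhi|^2}{4m}
-\alpha\,\re(\bPhi^*\cdot{\bf J})+\frac{\lambda_s}{4}S^2+\frac{g_2}{2}d^2+{\cal U},
\label{H}\\
{\cal U}&=-\mu n-(2\mu-\nu)n_m+\frac{\lambda}{2}n^2+g_{am}nn_m+\frac{g_1}{2}n_m^2 .
\nonumber
\end{align}
Here ${\bf J}=-i(\Psi_1\grad\Psi_2-\Psi_2\grad\Psi_1)$,
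$n=|\Psi_1|^2+|\Psi_2|^2$, $S=|\Psi_1|^2-|\Psi_2|^2$, $n_m=|\bPhi|^2$,
$d=|\bPhi\cdot\bPhi|$, and $\nu$ is the detuning. We have absorbed a sign into
$\bPhi$ and take $\alpha>0$. For now the intraspecies couplings are equal,
$\lambda_1=\lambda_2=\lambda_0$, so that $\lambda=(\lambda_0+\lambda_{12})/2$ and
$\lambda_s=\lambda_0-\lambda_{12}$. Integrals run over a box. The fields are
periodic up to constant phases, that of $\bPhi$ being the sum of the two atomic
ones. We minimize over these phases too, which removes commensurability effects.

At each point $\bPhi=e^{i\phi}(a\hat{\bf e}_1+ib\hat{\bf e}_2)$, with orthonormal
$\hat{\bf e}_{1,2}$ and $a\ge b\ge0$. Thus $n_m=a^2+b^2$, $d=a^2-b^2$, and
$a=\max_\theta|\re(e^{-i\theta}\bPhi)|$. In the plane wave (\ref{pw}) the kinetic
and FR energies add up to $-wna^2/2$. Optimizing over $d$ gives
Eq.~(\ref{dstar}) and the energy density
\begin{equation}
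\cE(n,n_m)={\cal U}+\min_{0\le d\le n_m}\Big[\frac{g_2}{2}d^2-\frac w4 n(n_m+d)\Big]
={\cal U}+\begin{cases}
\frac{g_2}{2}n_m^2-\frac w2 nn_m, & 4g_2n_m\le wn,\\[2pt]
-\frac{w^2}{32g_2}n^2-\frac w4 nn_m, & 4g_2n_m> wn .
\end{cases}
\label{E}
\end{equation}
We assume that $\cE\to\infty$ at large densities, so that the gas does not
collapse. Our central result is that all fields with square-integrable gradients
obey
\begin{equation}
\int\cH\ \ge\ \int\Big[\cE\big(n({\bf r}),n_m({\bf r})\big)
+\frac{\lambda_s-\lambda_*}{4}S^2\Big].
\label{bound}
\end{equation}
For $\lambda_s\ge\lambda_*$ the ground-state energy density is therefore
$\min\cE$, and it is attained by Eq.~(\ref{pw}).

The phase diagram then follows from Eq.~(\ref{E}). For $g_2\le0$ only the polar
branch occurs, and we recover the polar phase boundaries of Ref.~\cite{CR}. For
$g_2>0$ the term linear in $d$ rules out a circular $\bPhi$ whenever $n,n_m>0$,
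which gives (ii). The function $\cE$ is continuously differentiable, and it is
strictly convex if $\lambda,g_1>0$ and
\begin{equation}
\lambda(g_1+g_2)>(g_{am}-w/2)^2,\qquad
(\lambda-w^2/16g_2)\,g_1>(g_{am}-w/4)^2 .
\label{convex}
\end{equation}
In that case the stationarity conditions determine the ground state. Eliminating
$\mu$ at fixed total density $n_T=n+2n_m$, we find with increasing $\nu$ the
sequence ferromagnetic MSF, elliptical AMSF, polar AMSF, ASF. The three
transitions are continuous and lie at
\begin{align}
\nu_{c1}&=-\tfrac12(g_1-2g_{am}+w/2)\,n_T,\nonumber\\
\nu_{e}&=\frac{4g_2(2\lambda-g_{am}+w/4)-w(g_1-2g_{am}+w)}{4g_2+2w}\,n_T,
\label{nus}\\
\nu_{c2}&=(2\lambda-g_{am}+w/2)\,n_T .\nonumber
\end{align}
Holding $\bPhi$ circular would miss $\nu_e$ and would replace $w/2$ by $w/4$ in
$\nu_{c2}$. In the elliptical phase $Q=m\alpha(n_m/2+wn/8g_2)^{1/2}$. The orbital
angular momentum density $2ab=(n_m^2-d_0^2)^{1/2}$ vanishes as
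$(\nu_e-\nu)^{1/2}$, and at $\nu_e$ rotational symmetry about ${\bf Q}$ is
restored. For $0<g_2<w^2/16\lambda$, on the other hand, $\cE$ is concave in $n$
on the elliptical branch and has no minimum with $0<wn<4g_2n_m$. The
ferromagnetic MSF then ends in a first-order transition.

To prove Eq.~(\ref{bound}) we rescale coordinates, $\grad\to m\alpha\grad$, and
write
\begin{align}
\cH&=\frac w2\Big(\cK+\frac12|\grad\bPhi|^2+\cV\Big)+\frac{\lambda_s}{4}S^2+\cE,
\label{split}\\
\cK&=\sum_\sigma|\grad\Psi_\sigma|^2-2\re(\bPhi^*\cdot{\bf J})+na^2,\qquad
\cV=\frac{g_2}{w}(d^2-d_*^2)-\frac n2(d-d_*)\ge0 .\nonumber
\end{align}
We must show that $\int[\cK+\frac12|\grad\bPhi|^2+\cV+\min(2,8r)S^2]\ge0$. For
$g_2>0$ this follows from two inequalities, proved below:
\begin{align}
&\int\Big(\cK+\cV+\frac{g_2}{w}|\grad\bPhi|^2\Big)\ge0,\label{A}\\
&\int\Big(\cK+\frac\gamma2|\grad\bPhi|^2+\frac2\gamma S^2\Big)\ge0
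\qquad\text{for every }\gamma>0.\label{B}
\end{align}
For $r=0$ we use Eq.~(\ref{A}), and for $r\ge1/4$ we use Eq.~(\ref{B}) with
$\gamma=1$. For $0<r<1/4$ we take $\gamma=g_2/w=1/[2(1-r)]$ and add the two with
weights $1-2r$ and $2r$. The coefficient of $|\grad\bPhi|^2$ is then $1/2$, and
that of $S^2$ is $8r(1-r)\le8r$, as required.

Our method is to add total divergences and complete squares, as in Bogomol'nyi
bounds~\cite{Bogomolny} and in the use of null Lagrangians for liquid
crystals~\cite{HKL}. The integrals are continuous in the Sobolev space $H^1$, so
it suffices to treat smooth fields. We may also assume that $n>0$ everywhere and
$a>b>0$ almost everywhere~\cite{generic}. The fields whose divergences we add
are then periodic and Lipschitz, so the divergences integrate to zero.

We separate the atomic amplitude and spinor in the usual way~\cite{BFN},
$\Psi_\sigma=\rho\zeta_\sigma$ with $\rho=\sqrt n$, and define
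\begin{equation}
\bxi=\grad\rho,\qquad \bP=-i\zeta^\dagger\grad\zeta,\qquad \bE={\bf J}/n,\qquad
s=S/n,\qquad t=2\zeta_1\zeta_2,
\end{equation}
so that $|t|^2=1-s^2$. These definitions are equivalent to
$\grad\zeta_1=i\bP\zeta_1-i\bE\zeta_2^*$ and
$\grad\zeta_2=i\bP\zeta_2+i\bE\zeta_1^*$, from which
\begin{gather}
\cK=\xi^2+nP^2+n\big[|\bE|^2-2\re(\bPhi^*\cdot\bE)+a^2\big],\label{K}\\
\grad s=2\im(t^*\bE),\qquad \grad t=2it\bP+2is\bE,\qquad
\grad\times\bP=2\,\re\bE\times\im\bE .\label{MH}
\end{gather}
The last identity is the Mermin-Ho relation~\cite{MerminHo}. The case $g_2\le0$
is now immediate, since Eq.~(\ref{K}) gives $\cK\ge n(a^2-n_m)=-nb^2$, while
$\cV\ge n(n_m-d)/2=nb^2$.

For $g_2>0$ we need the vector $\bY=\re\bPhi\times\im\bPhi/a
=b\,\hat{\bf e}_1\times\hat{\bf e}_2$. To estimate an integrand at a given point,
we choose Cartesian axes and a global phase such that $\bPhi=a\hx+ib\hy$ there.
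We put $\epsilon=b/a$ and $\partial_i\Phi_j=U_{ij}+iV_{ij}$ with $U,V$ real.
Differentiating $\bPhi=e^{i\phi}(a\hat{\bf e}_1+ib\hat{\bf e}_2)$ gives
\begin{equation}
\partial_ia=U_{ix},\qquad \partial_i\bY=(-\epsilon U_{iz},\,-V_{iz},\,V_{iy}),
\label{dY}
\end{equation}
and hence $|\grad\bY|\le|\grad\bPhi|$. For a field $\bM=nh\bY/b$, with $0\le h<1$
a function to be chosen, Eqs.~(\ref{K}) and (\ref{MH}) give
\begin{equation}
\cK+\grad\cdot(\bP\times\bM)=\xi^2+nP^2-\bP\cdot\grad\times\bM+n\cD_h,
\label{cal}
\end{equation}
where
\begin{align}
\cD_h&=|\bE|^2+2h\,\im(E_x^*E_y)-2\re(\bPhi^*\cdot\bE)+a^2\nonumber\\
&=|E_x-ihE_y-a|^2+(1-h^2)|E_y|^2-2(b-ha)\,\im E_y+|E_z|^2
\ \ge\ -\frac{(b-ha)^2}{1-h^2}.
\label{D}
\end{align}

To obtain Eq.~(\ref{A}) we choose $h=b/A$ with $A^2=b^2+d_0$. Then
$\cD_h\ge-b^2(A-a)^2/d_0$, while
\begin{equation}
\cV=\frac{n}{4d_0}\big[(d-d_0)^2-(d_*-d_0)^2\big].
\label{V}
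\end{equation}
The bracket is at least $4b^2(A-a)^2$. Indeed, for $n_m\ge d_0$ it equals
$(A+a)^2(A-a)^2$, and $A+a\ge2b$. For $n_m<d_0$ it equals $4b^2(d_0-a^2)$, and
$d_0-a^2-(A-a)^2=2a(A-a)-b^2\ge0$ because $A^2\ge a^2+2b^2\ge(a+b^2/2a)^2$. Thus
$n\cD_h+\cV\ge0$. Since $nP^2-\bP\cdot\grad\times\bM\ge-|\grad\times\bM|^2/4n$,
it remains to show that
\begin{equation}
\int\frac{|\grad\times\bM|^2}{4n}\le\int\Big(\xi^2+\frac{g_2}{w}|\grad\bY|^2\Big).
\label{curl}
\end{equation}

Let $\bZ=\bM/2\rho=\rho\bY/2A$, $\Omega_{ij}=\sqrt{g_2/w}\,\partial_iY_j$, and
$\tau=wn/(4g_2A^2)$, and note that $h^2+\tau\le1$. Then
$\grad\times\bM/2\rho=\grad\times\bZ+\frac h2\bxi\times\hz$, and
\begin{equation}
\partial_iZ_j=\sqrt\tau\,\Omega_{ij}\quad(j=x,y),\qquad
\partial_iZ_z=\frac h2(1-\tau)\xi_i+\sqrt\tau\,(1-h^2)\,\Omega_{iz}.
\end{equation}
Expanding the square and using $\int|\grad\times\bZ|^2\le\int|\grad\bZ|^2$, we
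bound the left side of Eq.~(\ref{curl}) by the integral of
\begin{equation}
(\partial_zZ_z)^2+\sum_{i=x,y}\Big[\Big(\partial_iZ_z+\frac h2\xi_i\Big)^2
-h\sqrt\tau\,\xi_i\Omega_{zi}\Big]+\tau\sum_{i=x,y,z}\ \sum_{j=x,y}\Omega_{ij}^2 .
\label{G}
\end{equation}
The Cauchy-Schwarz inequality and $h^2+\tau\le1$ give
\begin{equation}
(\partial_zZ_z)^2\le\tfrac14\xi_z^2+\Omega_{zz}^2,\qquad
\big(\partial_iZ_z+\tfrac h2\xi_i\big)^2\le\big(1-\tfrac\tau2\big)^2\xi_i^2+\Omega_{iz}^2,
\qquad
-h\sqrt\tau\,\xi_i\Omega_{zi}\le\tfrac\tau4\xi_i^2+h^2\Omega_{zi}^2 .
\end{equation}
As $(1-\tau/2)^2+\tau/4\le1$, expression (\ref{G}) is at most
$\xi^2+\sum_{ij}\Omega_{ij}^2$. This proves Eq.~(\ref{curl}) and with it
Eq.~(\ref{A}).

We turn to Eq.~(\ref{B}), in which miscibility takes over the role of $\cV$. The
substitution $\Psi_\sigma\to\Psi_\sigma/\sqrt\gamma$ reduces it to $\gamma=1$.
We introduce
\begin{equation}
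p=\frac{2a^2}{2a^2+n},\qquad q=1-p,\qquad \beta=\frac{qa}{\rho}=\sqrt{pq/2},
\end{equation}
and take $h=p\epsilon$ in Eq.~(\ref{cal}), that is, $\bM=2qa\bY$. We also add a
second divergence, with $\bW=nq\bPhi$. By Eq.~(\ref{MH}) it is
\begin{equation}
\grad\cdot[s\,\im(t^*\bW)]=2\im(t^*\bE)\cdot\im(t^*\bW)-2s^2\re(\bW^*\cdot\bE)
-2s\bP\cdot\re(t^*\bW)+s\,\im(t^*\grad\cdot\bW).
\end{equation}
Let $\theta=\arg t$, $e^{-i\theta}\bPhi={\bf u}+i{\bf v}$, and
$e^{-i\theta}\bE={\bf R}+i{\bf I}$. With both divergences added,
$\cK+\frac12|\grad\bPhi|^2$ becomes
\begin{equation}
n(1-s^2)\big[\cD_{p\epsilon}+2q\,{\bf v}\cdot{\bf I}\big]
+ns^2\big[\cD_{p\epsilon}-2q\,\re(\bPhi^*\cdot\bE)\big]+\cQ,
\label{three}
\end{equation}
where $\cQ$ does not contain $\bE$.

The first bracket equals $p\cD_\epsilon+q(|{\bf R}-{\bf u}|^2+I^2+a^2-u^2)$,
which is nonnegative by Eq.~(\ref{D}) and $u\le a$. To the second we apply
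Eq.~(\ref{D}) with $\bPhi\to(1+q)\bPhi$. It is at least
\begin{equation}
a^2-(1+q)^2\Big(a^2+\frac{q^2b^2}{1-p^2\epsilon^2}\Big)\ge-a^2\,\frac{q(5+2q)}{1+p}.
\end{equation}
Since $qa^2=pn/2$, the first two terms of Eq.~(\ref{three}) are together at least
\begin{equation}
-\frac{p(5+2q)}{2(1+p)}S^2
=-\Big[\frac54-q^2-\frac{q(1-2q)^2}{4(1+p)}\Big]S^2\ge-\Big(\frac54-q^2\Big)S^2 .
\label{loss1}
\end{equation}

With $\bPi=\rho\bP$ and $\Sigma=St^*=\Sigma_1+i\Sigma_2$, the remainder is
\begin{equation}
\cQ=\xi^2+\Pi^2+\frac12|\grad\bPhi|^2
-2\bPi\cdot\Big[\frac{\grad\times\bM}{2\rho}+\frac\beta a\re(\Sigma\bPhi)\Big]
+\im\Big(\Sigma\,\frac{\grad\cdot\bW}{n}\Big).
\end{equation}
From $\grad q=2pq(\bxi/\rho-\grad a/a)$ and Eq.~(\ref{dY}) we have
\begin{align}
\frac{\grad\times\bM}{2\rho}&=p^2\epsilon\,\bxi\times\hz
+\beta\big[\grad\times\bY+(1-2p)\epsilon\,\grad a\times\hz\big],\nonumber\\
\frac{\grad\cdot\bW}{n}&=q\grad\cdot\bPhi
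+\frac2a\big[(1+p)\beta\bxi-pq\grad a\big]\cdot\bPhi,\\
\grad\times\bY&=(V_{yy}+V_{zz},\ -V_{xy}-\epsilon U_{zz},\ \epsilon U_{yz}-V_{xz}).
\nonumber
\end{align}
Apart from uncoupled squares, $\cQ$ thus splits into three blocks with no common
variable:
\begin{equation*}
(\Pi_x,\Sigma_1;\,\xi_y,V_{xx},V_{yy},V_{zz},U_{yx}),\qquad
(\Pi_y,\Sigma_2;\,\xi_x,U_{xx},U_{yy},U_{zz},V_{xy}),\qquad
(\Pi_z;\,U_{yz},V_{xz}).
\end{equation*}
Minimizing each over the variables after the semicolon, and writing
$\tilde\Pi=-\epsilon\Pi_y$, we obtain
\begin{align}
\cQ_1={}&\Pi_x^2-2\beta\Pi_x\Sigma_1
-\epsilon^2[p^2\Pi_x-(1+p)\beta\Sigma_1]^2-(2\beta\Pi_x-q\Sigma_1)^2\nonumber\\
&-2\epsilon^2[(1-2p)\beta\Pi_x+pq\Sigma_1]^2-\tfrac12q^2\Sigma_1^2,\nonumber\\
\cQ_2={}&(1-2\beta^2)\Pi_y^2-2\beta\tilde\Pi\Sigma_2
-[p^2\tilde\Pi-(1+p)\beta\Sigma_2]^2\\
&-\tfrac12[1+(1-2p)^2](2\beta\tilde\Pi-q\Sigma_2)^2-\tfrac12q^2\Sigma_2^2,\nonumber\\
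\cQ_3={}&[1-2\beta^2(1+\epsilon^2)]\Pi_z^2 .\nonumber
\end{align}
Because $\beta^2\le1/8$, we have $\cQ_3\ge0$. Setting $\epsilon=1$ in $\cQ_1$,
and replacing $\Pi_y^2$ by $\tilde\Pi^2$ in $\cQ_2$, can only lower them. For
$j=1,2$, with $X=\Pi_x$ or $\tilde\Pi$ respectively, this leaves
\begin{equation}
\cQ_j\ge qfX^2+2\beta c_jX\Sigma_j-e_j\Sigma_j^2
\ge-\Big(e_j+\frac{pc_j^2}{2f}\Big)\Sigma_j^2,
\end{equation}
where
\begin{equation}
f=1-pq(2-3p),\qquad c_j=f-2jpq,\qquad
e_1=\tfrac12pq(1+p)^2+\tfrac32q^2+2p^2q^2,\qquad e_2=e_1-2pq^2 .
\end{equation}
Now $f\ge1/2\ge2pq$, so $c_1^2/f\le c_1$ and $c_2^2/f\le f$. Moreover,
\begin{equation}
e_1+\tfrac12pc_1=q^2+\tfrac12+p^2q,\qquad
e_2+\tfrac12pf=q^2+\tfrac12+2pq(2p-1).
\end{equation}
In each expression the last term is at most $1/4$, since $pq\le1/4$ and
$2q(2p-1)\le1/4$. As $|\Sigma|\le|S|$, we conclude that
$\cQ\ge-(q^2+\frac34)S^2$. Adding Eq.~(\ref{loss1}) gives exactly $-2S^2$. This
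proves Eq.~(\ref{B}) and completes the proof of Eq.~(\ref{bound}).

To identify all minimizers, put $s=\sin\vartheta$. Equation (\ref{MH}) then
gives ${\bf I}=\grad\vartheta/2$ wherever $t\ne0$, and Eq.~(\ref{K}) reads
\begin{equation}
\cK=\xi^2+nP^2+n\big(|{\bf R}-{\bf u}|^2+a^2-u^2
+\tfrac14|\grad\vartheta|^2-{\bf v}\cdot\grad\vartheta\big).
\label{Ktheta}
\end{equation}
For $H^1$ fields this holds almost everywhere on the set $\Psi_1\Psi_2\ne0$. Off
that set ${\bf J}=0$ almost everywhere, and $\cK\ge\xi^2$. If
$\lambda_s>\lambda_*$, Eq.~(\ref{bound}) forces a minimizer to have $S=0$. Then
$\cK$ is a sum of nonnegative terms, and by Eq.~(\ref{split}) each of them must
vanish, as must $\grad\bPhi$ and $\cV$. Hence $n$ and $\bPhi$ are constant and
$d=d_*$. If $n>0$ we also have $\bP=0$, so that $t$ is constant, and
$\bE=t{\bf u}$ with $u=a$. It follows that
$\grad\zeta_{1,2}=\mp i{\bf u}\zeta_{1,2}$, which is Eq.~(\ref{pw}). This
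completes (i).

Some restriction on $\lambda_s$ is necessary. The standing wave
$\Psi_1=\sqrt n\cos Qx$, $\Psi_2=i\sqrt n\sin Qx$, of Larkin-Ovchinnikov
type~\cite{LO}, has the same $n$, ${\bf J}$, and kinetic energy as
Eq.~(\ref{pw}). Its mean energy density differs by $\lambda_sn^2/8$, so it wins
for $\lambda_s<0$. For $g_2\le w/2$ the condition in (i) is therefore optimal.

For $g_2>w/2$ the plane wave can fail even in a miscible mixture. Let $n,n_m>0$
minimize $\cE$, and consider, in the rescaled coordinates,
\begin{equation}
\Psi_{1,2}=\sqrt{\frac n2\big[1\pm\sin\vartheta(z)\big]}\;e^{\mp iax},\qquad
\bPhi=\begin{cases}
a\hx+i\big[\sqrt{b^2-v(z)^2}\,\hy+v(z)\hz\big], & b>0,\\[2pt]
\sqrt{a^2-v(z)^2}\,\hx+iv(z)\hz, & b=0,
\end{cases}
\end{equation}
where $a$ and $b$ are the constants of Eq.~(\ref{pw}). These states leave $n$ and
$n_m$ unchanged. They have $\bE=a\cos\vartheta\,\hx+\frac i2\vartheta'\hz$ and
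$\sum_\sigma|\grad\Psi_\sigma|^2=n(a^2+\vartheta'^2/4)$. To second order in
$\vartheta$ and $v$,
\begin{gather}
\frac2w(\cH-\min\cE)=\frac n4(\vartheta'^2+k_1^2\vartheta^2)
+\frac12(v'^2+k_2^2v^2)-nv\vartheta',\\
k_1^2=4a^2+2n\lambda_s/w,\qquad k_2^2=2\max(0,\,n-4g_2n_m/w).\nonumber
\end{gather}
For $\vartheta\propto\sin kz$ and $v\propto\cos kz$, the average is negative for
a suitable amplitude ratio if $(k^2+k_1^2)(k^2+k_2^2)<2nk^2$. Such a $k$ exists
precisely when
\begin{equation}
k_1+k_2<\sqrt{2n}.
\label{unstable}
\end{equation}
At the elliptical-polar boundary $a^2=n_m=d_0$ and $k_2=0$, and
Eq.~(\ref{unstable}) reduces to $\lambda_s<rw$. The unstable window then extends
into the elliptical phase up to $n_m/n=1-\lambda_s/w-w/4g_2$. By continuity it
also extends into the polar phase, where this instability sets in at the nonzero
wave number $m\alpha\sqrt{k_1k_2}$, transverse to ${\bf Q}$. Under conditions
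(\ref{convex}) a sweep of $\nu$ takes the minimum of $\cE$ through every ratio
$n_m/n$, and so through this window.

Inside the window the trial states lower the mean energy density below $\min\cE$
by some $\Delta>0$, which can be taken independent of the volume in large boxes.
For $\lambda_s\ge0$, Eqs.~(\ref{split}) and (\ref{Ktheta}) give
$\cH\ge\min\cE-\frac w2n\sqrt{n_m}\,|\grad\vartheta|$ for arbitrary fields. Every
state at least as low in energy as the trial state therefore has a spatial
average
\begin{equation}
\big\langle n\sqrt{n_m}\,|\grad\vartheta|\big\rangle\ge2\Delta/w .
\end{equation}
This excludes all single-${\bf Q}$ states, including imbalanced and moving ones.
It also excludes their macroscopic coexistence, for which the left side vanishes
in the thermodynamic limit. This establishes (iii). In particular, for
$\lambda_s=0$ and under conditions (\ref{convex}), a plane wave is a ground state
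at all detunings if and only if $g_2\le w/2$.

Result (i) survives the splitting of the resonance by an energy $\delta>0$, which
Ref.~\cite{RC} left aside. Let $\hat{\bf B}$ be the direction of the magnetic
field. If the $m_\ell=\pm1$ molecules lie lower, the added term
$\delta|\hat{\bf B}\cdot\bPhi|^2$ merely confines the ellipse to the plane normal
to $\hat{\bf B}$. If $m_\ell=0$ lies lower, the added term obeys
$\delta(n_m-|\hat{\bf B}\cdot\bPhi|^2)\ge\delta(n_m-d)/2$, with equality when the
major axis is along $\hat{\bf B}$. Including the right side in the bracket of
Eq.~(\ref{E}) changes $d_0$ to $(wn+2\delta)/4g_2$. The right side of
Eq.~(\ref{V}) is then a lower bound on $\cV$, and $h^2+\tau\le1$ still holds. The
proof goes through as before, now with ${\bf Q}\parallel\hat{\bf B}$.

Unequal intraspecies couplings can be included as well. With
$\lambda_0=(\lambda_1+\lambda_2)/2$, they add $(\lambda_1-\lambda_2)nS/4$ to both
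integrands in Eq.~(\ref{bound}). If the right integrand is convex in $(n,n_m,S)$,
Jensen's inequality shows that Eq.~(\ref{pw}) remains a ground state at fixed and
equal numbers of the two species.

Some questions are not settled here. For $g_2>w/2$ we have located the value of
$\lambda_s$ above which plane waves always win only between $rw$ and $\lambda_*$.
These bounds differ by a factor of at most 16, which tends to 4 at large $g_2$.
We have not determined the pattern of the modulated ground state, nor whether it
is periodic. Fluctuations beyond mean-field theory are not treated.

In summary, we have reduced the unrestricted mean-field problem of a $p$-wave
resonant Bose mixture, for $\lambda_s\ge\lambda_*$, to the minimization of an
explicit function of two densities. This proves single-momentum condensation, and
it replaces the ferromagnetic AMSF by an elliptical and a polar phase. For
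$0\le\lambda_s<rw$, the transition between these two is preempted by a superfluid
whose composition is modulated in space.

\begin{thebibliography}{99}
\bibitem{generic} Write each field as a plane wave times a periodic function, and
add small constants to the periodic factors. A smooth image of the
three-dimensional box has measure zero in $\mathbb{C}^2$, so almost every choice
gives $n>0$ everywhere. The set where $b=0$ or $a=b$ has measure zero in
$\mathbb{C}^3$, so by Fubini's theorem almost every choice avoids it at almost
every point. Both $a$ (a norm) and $\bY$ (a quadratic map divided by that norm)
are Lipschitz functions of $\bPhi$.
\end{thebibliography}

\end{document}
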